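# The sharp harmonic Riesz–Fejér inequality from two Poisson kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the sharp Riesz–Fejér inequality for harmonic functions, for all $1<p<\infty$ at once. For $x$ on the real diameter and $\zeta$ on the unit circle, $|x-\zeta|^{-2}$ is, up to normalization, both the Poisson kernel of the disk at $x$ and the Poisson kernel of a half-plane at $\zeta$. One elementary estimate, applied once in each domain, therefore gives the inequality without evaluating any integral. The proof also allows an extra weight $|x|^{-1/p}$ on the diameter, with the same constant.

## 1. Known results and what is new

Let $\mathbb D$ be the unit disk, $\mathbb T$ the unit circle and $\mathbb H$ the upper half-plane. Let $\mathbf h^p$ be the space of complex-valued harmonic functions $f$ on $\mathbb D$ with $\sup_{r<1}\int_0^{2\pi}|f(re^{i\theta})|^p\,d\theta<\infty$. On $\mathbb T$, the letter $f$ denotes the radial limit. Put
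$$
C_p=\frac12\sec^p\frac{\pi}{2p},\qquad 1<p<\infty .
$$

Fejér and Riesz [3] proved that
$$
\int_{-1}^1|f(xe^{it})|^p\,dx\le A\int_0^{2\pi}|f(e^{i\theta})|^p\,d\theta\qquad(t\in\mathbb R) \tag{1}
$$
holds with $A=1/2$ for analytic $f\in H^p$.

The main theorem of Kayumov, Ponnusamy and Sairam Kaliraj [5, Theorem 1] is the harmonic analogue. It states that (1) holds for $f\in\mathbf h^p$ with the sharp constant $A=C_p$ when $1<p\le2$, and with $A=1$ when $p\ge2$. Their proof uses Lozinski's inequality for log-subharmonic functions, Kalaj's sharp Riesz-type inequality [4], and a theorem of Frazer. Sharpness is obtained from the asymptotics of an elliptic integral.

Melentijević and Božin [7] proved (1) with $A=C_p$ for all $p>1$, as conjectured in [5]. Theirs is the simplest earlier proof that I know. They apply the Schur test with the function $\operatorname{Re}(1-z^2)^{-1/p}$, which reduces the problem to
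$$
\int_{-1}^1\frac{(1-x^2)^{1/p}}{1-2x\cos\theta+x^2}\,dx\le\pi\sec\frac{\pi}{2p}\,(2\sin\theta)^{1/p-1},\qquad 0<\theta<\pi. \tag{2}
$$
Most of their work lies in (2). They make two changes of variable, prove that the resulting integral is convex in $\theta$ by differentiating twice under the integral sign, and compute its endpoint values with the Beta function. The recent extension to the unit ball by Li, Luo and Xu [6, Lemma 2.1] follows the same steps.

We prove the following.

**Theorem.** *Let $1<p<\infty$, $f\in\mathbf h^p$ and $t\in\mathbb R$. Then*
$$
\int_{-1}^1|f(xe^{it})|^p\,\frac{dx}{|x|^{1/p}}\le C_p\int_0^{2\pi}|f(e^{i\theta})|^p\,d\theta. \tag{3}
$$
*In particular, (1) holds on $\mathbf h^p$ with $A=C_p$. For every $p>1$, no smaller constant is possible in (1).*

This contains the main theorem of [7]. It also contains all of [5, Theorem 1], because $C_p\le1$ for $p\ge2$. Indeed, $\log\cos$ is concave on $[0,\pi/4]$ and vanishes at $0$, so
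$$
\log\cos\frac{\pi}{2p}\ge\frac2p\log\cos\frac\pi4=-\frac{\log2}{p}\qquad(p\ge 2).
$$

**What is new.** The new idea is to read (2) as a Poisson integral in the half-plane. It then follows from the same lemma that gives the other, easy, half of the Schur test. The convexity argument, the differentiation under the integral sign and the special functions all disappear. The weight $|x|^{-1/p}$ in (3) comes with no extra work, and I have not seen it in the literature.

**What is borrowed.** The Hölder step below is the Schur test written out. Its weight, and in essence estimate (5), are those of [7]. The lemma is the classical argument behind the theorems of Smirnov and Kolmogorov on functions with positive real part and conjugate functions; see [2, Chapters 3 and 4]. The examples for sharpness are those of [5], except that we vary the exponent, as is done in [6], instead of dilating.

**Prerequisites.** Besides basic integration theory, we use only the Poisson formula, with the kernels
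$$
P_{\mathbb D}(z,\xi)=\frac{1-|z|^2}{2\pi|z-\xi|^2},\qquad P_{\mathbb H}(z,\xi)=\frac{\operatorname{Im}z}{\pi|z-\xi|^2}.
$$
The formula $u(z)=\int_{\partial\Omega}P_\Omega(z,\xi)\,u(\xi)\,|d\xi|$ holds in the following two standard cases [1, Chapters 1, 6 and 7]:

- $\Omega$ is $\mathbb D$ or $\mathbb H$, and $u$ is bounded, harmonic and continuous up to the boundary;
- $\Omega=\mathbb D$ and $u\in\mathbf h^p$ with $p>1$.

## 2. The lemma

**Lemma.** *Let $\Omega$ be $\mathbb D$ or $\mathbb H$, let $G$ be a rational function with $\operatorname{Re}G>0$ in $\Omega$, and let $0<a<1$. Then*
$$
\int_{\partial\Omega}P_\Omega(z,\xi)\left|\frac{G(\xi)}{G(z)}\right|^a|d\xi|\le\sec\frac{\pi a}{2}\qquad(z\in\Omega).
$$

*Proof.* Since $|\arg G|<\pi/2$, the harmonic function $u=\operatorname{Re}(G^a)$, taken with the principal power, satisfies
$$
\cos\frac{\pi a}{2}\,|G|^a\le u\le|G|^a .
$$
If $G$ is bounded in $\Omega$, then $u$ is bounded and continuous up to the boundary, so the Poisson formula for $u$ gives the claim. In general, apply this case to $(\varepsilon+1/G)^{-1}$, which has positive real part and is bounded by $1/\varepsilon$. Then let $\varepsilon\downarrow0$ and use Fatou's lemma. ∎

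## 3. Proof of the inequality

By rotation we may assume $t=0$. Put $a=1/p$ and $S=\sec(\pi a/2)$. For $-1<x<1$ and $\zeta\in\mathbb T\setminus\{\pm1\}$, write
$$
P=\frac{1-x^2}{2\pi|x-\zeta|^2},\qquad Q=\frac{|1-\zeta^2|}{2\pi|x-\zeta|^2},\qquad \rho=\frac PQ=\frac{1-x^2}{|1-\zeta^2|}. \tag{4}
$$
Then $P=P_{\mathbb D}(x,\zeta)$. Since $|1-\zeta^2|=2|\operatorname{Im}\zeta|$, we also have $Q=P_{\mathbb H}(\zeta,x)$ when $\zeta\in\mathbb H$.

**Step 1: the disk.** The function $G(z)=1/(1-z^2)$ has positive real part in $\mathbb D$, and $|G(\zeta)/G(x)|=\rho$. The lemma at the point $x$ gives
$$
\int_{\mathbb T}P\rho^a\,|d\zeta|\le S. \tag{5}
$$

**Step 2: the half-plane.** We claim that
$$
\int_{-1}^1Q\rho^a\,\frac{dx}{|x|^a}\le\frac S2. \tag{6}
$$
Replacing $\zeta$ by $\bar\zeta$ changes nothing in (4), so assume $\zeta\in\mathbb H$. The function $G(z)=i(1/z-z)$ has real part $(1+|z|^{-2})\operatorname{Im}z>0$ in $\mathbb H$. The lemma at the point $\zeta$ gives
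$$
\int_{\mathbb R}P_{\mathbb H}(\zeta,x)\left|\frac{G(x)}{G(\zeta)}\right|^a dx\le S .
$$
For $0<|x|<1$ we have $|G(x)/G(\zeta)|=\rho/|x|$, so the integrand there is that of (6). The inversion $x\mapsto1/x$ preserves $|G(x)|$. It also preserves the measure $dx/|x-\zeta|^2$, because $|1/x-\zeta|=|x-\zeta|/|x|$. Hence $(-1,1)$ carries exactly half of the integral, and (6) follows.

**Step 3: Hölder's inequality.** The Poisson formula gives $|f(x)|\le\int_{\mathbb T}P\,|f(\zeta)|\,|d\zeta|$. Write $|f|=(\rho^a)^{1-a}\,(\rho^{a-1}|f|^p)^{a}$. By Hölder's inequality, (5) and $P=\rho Q$,
$$
|f(x)|^p\le\left(\int_{\mathbb T}P\rho^a\,|d\zeta|\right)^{p-1}\int_{\mathbb T}P\rho^{a-1}|f(\zeta)|^p\,|d\zeta|\le S^{p-1}\int_{\mathbb T}Q\rho^a\,|f(\zeta)|^p\,|d\zeta|.
$$
Integrate over $(-1,1)$ against $dx/|x|^a$. Tonelli's theorem and (6) give
$$
\int_{-1}^1|f(x)|^p\,\frac{dx}{|x|^{a}}\le\frac{S^p}{2}\int_{\mathbb T}|f(\zeta)|^p\,|d\zeta|,
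$$
which is (3). Since $|x|^{-a}\ge1$, inequality (1) follows with $A=C_p$. ∎

## 4. Proof of sharpness

Let $G(z)=(1+z)/(1-z)$ and $f_b=\operatorname{Re}(G^{b/p})$, where $0<b<1$. Since $|f_b|^p\le|G|^b$, the lemma applied to $z\mapsto G(rz)$ at the origin gives
$$
\int_0^{2\pi}|f_b(re^{i\theta})|^p\,d\theta\le2\pi\sec\frac{\pi b}{2}\qquad(0<r<1).
$$
So $f_b\in\mathbf h^p$.

On the diameter $G>0$, so $|f_b|^p=G^b\ge(G+1)^b-1$. Thus
$$
\int_{-1}^1|f_b(x)|^p\,dx\ge\int_{-1}^1\left[\Big(\frac2{1-x}\Big)^b-1\right]dx=\frac{2b}{1-b}.
$$
On the circle, $G(e^{i\theta})=i\cot(\theta/2)$ is purely imaginary, and $|\cot(\theta/2)|\le2/|\theta|$ for $0<|\theta|\le\pi$. Thus
$$
\int_{-\pi}^{\pi}|f_b(e^{i\theta})|^p\,d\theta\le\cos^p\frac{\pi b}{2p}\int_{-\pi}^{\pi}\Big(\frac2{|\theta|}\Big)^b d\theta=\frac{4(\pi/2)^{1-b}}{1-b}\cos^p\frac{\pi b}{2p}.
$$
Any constant $A$ for which (1) holds on $\mathbf h^p$ therefore satisfies
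$$
A\ge\frac b2\Big(\frac2\pi\Big)^{1-b}\sec^p\frac{\pi b}{2p}.
$$
Letting $b\uparrow1$ gives $A\ge C_p$. This completes the proof of the theorem. ∎

**Remark.** Section 3 uses $f$ only through the bound $|f(x)|\le\int_{\mathbb T}P\,|f|\,|d\zeta|$. So (3) also holds for harmonic maps $f:\mathbb D\to\mathbb R^n$ with components in $\mathbf h^p$, for any norm on $\mathbb R^n$. The unweighted case, asked about in [5, Remark 1], can be deduced from [7] in the same way.
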